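\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\Hmin}{H_{\mathrm{min}}}
\newcommand{\Hpmin}{H_{p,\mathrm{min}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\pX}{\mathsf{X}}
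\newcommand{\pY}{\mathsf{Y}}
\newcommand{\pZ}{\mathsf{Z}}

\begin{document}

\title[Polynomial-size violations of additivity]{Explicit polynomial-size channels with a nearly maximal violation of minimum output entropy additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\varepsilon>0$ and $g\ge1$, we write down a channel $\Phi$ whose minimum output R\'enyi-$p$ entropy has additivity gap at least $g$ and satisfies $\Hpmin(\Phi\otimes\Phi)\le(1+\varepsilon)\Hpmin(\Phi)$, simultaneously for all $p\in[0,\infty]$. The factor $1+\varepsilon$ cannot be lowered below $1$. The channel is given in closed form, and for fixed $\varepsilon$ it is implemented exactly by a quantum circuit of size polynomial in $g$. Earlier closed-form channels with gap $g$ on an interval $[p_0,\infty]$, $p_0>0$, used exponentially many input qubits. The construction involves only Pauli strings. Its analysis rests on an operator-norm Khintchine inequality for anticommuting unitaries, which we derive from the recoverability of approximate quantum Markov chains.
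\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The R\'enyi-$p$ entropy of a density matrix $\sigma$ is\footnote{Logarithms are natural unless a base is shown.} $H_p(\sigma)=\frac1{1-p}\log\Tr\sigma^p$. The limiting cases are $H_0(\sigma)=\log\rank\sigma$, the von Neumann entropy $H_1$, and $H_\infty(\sigma)=-\log\|\sigma\|$. For a quantum channel $\Phi$, put
\begin{align}
\Hpmin(\Phi):=\min_\rho H_p(\Phi(\rho)),\qquad \Hmin:=H_{1,\mathrm{min}}.
\end{align}
Every channel satisfies\footnote{The upper bound comes from product inputs. For the lower bound, dilate both channels and measure the output and the environment of the second one in fixed bases. This is a local operation across the cut between outputs and environments, and each outcome leaves a dilated output of the first channel. By \cite{JP99}, the original Schmidt spectrum is majorized by the average of the resulting ordered spectra. Finally, $H_p$ is Schur concave and quasiconcave.}
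\begin{align}\label{eqn:trivial}
\Hpmin(\Phi)\le\Hpmin(\Phi\otimes\Phi)\le2\Hpmin(\Phi).
\end{align}
Additivity is the assertion that the second inequality is an equality. At $p=1$, the additivity question is equivalent to the one for the Holevo information \cite{Sho04}. Additivity fails for large $p$ \cite{WH02}, for every $p>1$ \cite{HW08}, near $p=0$ \cite{CHLMW08}, at $p=1$ \cite{Has09}, and in fact at every order \cite{LLNW26,ZZCW26b}. For each fixed $p>1$, the random channels of Hayden and Winter \cite{HW08} show that two channels together can have about the same minimum output entropy as one. At $p=1$, Wang \cite{Wan26} showed that the additivity gap is unbounded. According to \cite[\S1]{Fan26}, later preprints of Wang report gaps linear in the number of qubits.

Explicit examples at $p=1$ are recent. After the algorithmic constructions of \cite{LW26,ZZCW26a}, closed-form channels were found by Shou and Gorshkov \cite{SG26} and by Cheng, Lovitz and Wu \cite{CLW26}. Both works combine finitely many moment estimates with a damping or measurement step that controls exceptional inputs, and both reach arbitrarily large gaps. In \cite{SG26}, a gap $g$ on an interval $p\in[p_0,\infty]$, with $p_0>0$ fixed, takes $2^{\Theta(g)}$ input qubits. Zhen, Chen and Wang \cite{ZCW26} improved the constant in this exponent. For a small fixed gap, there are now examples on $50$ qubits \cite{Wu26} and on five qubits \cite{Fan26,Low26}.

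This paper concerns large gaps. We reduce the number of input qubits in \cite{SG26,ZCW26} from exponential to polynomial in $g$, give circuits of polynomial size, and remove the cutoff $p_0$. The same channels come arbitrarily close to the lower limit in \eqref{eqn:trivial}, at all orders at once.

\begin{thm}\label{thm:main}
There are absolute constants $k_0$ and $C$ with the following property. Let $k\ge k_0$ and $N\ge1$ be integers, let $b$ be the least power of $4$ with $b\ge(kN)^{180}$, and set
\begin{align}\label{eqn:param}
K=b^k,\qquad n_i=4k^5Ni\log_2b\quad(i=1,\ldots,N).
\end{align}
Let $B_i,C_i,F_i$ be registers of $n_i,n_i,K$ qubits. With the Pauli strings $P_{i,r}$ and $\Gamma_r$ listed in Section~\ref{subsec:unitary}, define on $B_i\otimes C_i\otimes F_i$
\begin{align}\label{eqn:phi}
U_i:=\frac1{\sqrt K}\sum_{r=1}^KP_{i,r}\otimes P_{i,r}\otimes\Gamma_r,\qquad
\Phi_i(\rho):=\frac12\Tr_{C_iF_i}(\rho+U_i\rho U_i).
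\end{align}
Then $\Phi:=\Phi_1\otimes\cdots\otimes\Phi_N$ is a channel, and for every $p\in[0,\infty]$,
\begin{align}\label{eqn:main}
\Hpmin(\Phi)\ge(1-Ck^{-1/4})Nh_p,\qquad \Hpmin(\Phi\otimes\Phi)\le Nh_p.
\end{align}
Here $h_p\ge\log2$ is the R\'enyi-$p$ entropy of the probability vector $\nu=(\frac12,\frac1{2K},\ldots,\frac1{2K})$ of length $K+1$.
The channel $\Phi$ has at most $(kN)^6$ output qubits and at most $(kN)^{182k}$ input qubits. It is implemented exactly by an explicit circuit of $(kN)^{O(k)}$ one- and two-qubit gates.
\end{thm}

\begin{rmk}
\begin{enumerate}[(i)]
\item The parameter $k$ sets the accuracy, and $N$ sets the size of the gap. As $k$ grows, the gap tends to one half of $2\Hpmin(\Phi)$, which is the most that \eqref{eqn:trivial} allows. For comparison, the gap certified in \cite{SG26} at $p=1$ is below $3\%$ of $2\Hmin(\Phi)$.
\item The improvement is asymptotic. We have not computed $k_0$ or $C$, and the polynomials have large degree. The theorem does not compete with \cite{Wu26,Fan26,Low26} for the smallest counterexample, and its gap is not linear in the number of input or output qubits.
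\end{enumerate}
\end{rmk}

The channel is Pauli covariant, so the gap passes to the Holevo information $\chi$ without enlarging the input.

\begin{cor}\label{cor:gap}
For $0<\varepsilon<1$ and $g\ge1$, there is a channel $\Phi$ as in Theorem~\ref{thm:main}, with $(2g/\varepsilon)^{O(\varepsilon^{-4})}$ qubits and gates, such that for all $p\in[0,\infty]$,
\begin{align}
2\Hpmin(\Phi)-\Hpmin(\Phi\otimes\Phi)\ge g,\qquad \Hpmin(\Phi\otimes\Phi)\le(1+\varepsilon)\Hpmin(\Phi).
\end{align}
It also satisfies $\chi(\Phi\otimes\Phi)-2\chi(\Phi)\ge g$.
\end{cor}

The exponential cost in \cite{SG26} comes from matching free moments up to an order that exceeds the dimension of the space of output observables. We match no moments and use no damping. In place of Haagerup's inequality, which entered the subject through \cite{Col18}, we use a norm inequality for anticommuting unitaries. It holds in finite dimensions, with no exceptional subspace, and its constant depends only logarithmically on the size of the matrix coefficients.

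\subsection{Outline}
Section~\ref{sec:prelim} states the norm inequality and explains the plan of the proof. Section~\ref{sec:construct} defines the Pauli strings and shows that each $U_i$ splits approximately into a raising and a lowering operator. Section~\ref{sec:end} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}. The norm inequality is proved in Appendix~\ref{sec:khintchine}.

\section{Preliminaries and proof overview}\label{sec:prelim}

All Hilbert spaces are finite-dimensional. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_\hs$ for the Hilbert--Schmidt norm, and we omit tensor factors of the identity. Constants in $O(\cdot)$ are absolute, and $k$ is always assumed to exceed a suitable absolute constant.

\subsection{Anticommuting unitaries}
Call $\Gamma_1,\ldots,\Gamma_K$ a \emph{Clifford family} if they are hermitian unitaries with $\Gamma_r\Gamma_s=-\Gamma_s\Gamma_r$ for $r\ne s$.

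\begin{thm}[Khintchine inequality in operator norm]\label{thm:khintchine}
Let $K\ge2$. For every Clifford family $\Gamma_1,\ldots,\Gamma_K$ and all $D\times D$ complex matrices $M_1,\ldots,M_K$,
\begin{align}\label{eqn:khintchine}
\Big\|\sum_rM_r\otimes\Gamma_r\Big\|\le6\lceil\log_2K\rceil^{3/2}\sqrt{\log(2D)}\,
\max\Big\{\Big\|\sum_rM_rM_r^*\Big\|,\Big\|\sum_rM_r^*M_r\Big\|\Big\}^{1/2}.
\end{align}
\end{thm}

For free Haar unitaries in place of the $\Gamma_r$, the inequality holds with constant $2$ \cite{HP93}. For independent random signs, the expected norm obeys such a bound by the noncommutative Khintchine inequality \cite{LP86}. The point of \eqref{eqn:khintchine} is that the factor $\sqrt{\log(2D)}$ involves only the coefficients. Including the dimension of the $\Gamma_r$ in it would cost a factor of order $\sqrt K$ and make the bound trivial. The example $M_r=\overline{\Gamma_r}$ shows that a factor of order $\sqrt{\log D}$ is necessary.

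\subsection{Proof overview}
The two-copy bound uses the Bell state, as in \cite{HW08,Has09}. Each $U_i$ is a real reflection, so applying it to both halves of a Bell state does nothing, and applying it to either half gives the same vector. Two uses of $\Phi_i$ therefore produce entropy at most $h_p$.

For the one-copy bound, every output is the marginal on $B=\bigotimes_iB_i$ of a vector $\psi$ fixed by $N$ reflections of the form $U_i$. We sort $B$ into levels adapted to $\psi$, with the first $t$ levels having dimension about $b^t$. The argument then has three steps.

\begin{enumerate}[(1)]
\item The strings $P_{i,r}$ form a quantum expander. Together with Theorem~\ref{thm:khintchine}, this shows that $U_i\approx A_i+A_i^*$ on low levels, where $A_i$ raises the level by about $k$. Since $U_i^2=I$, the operator $A_i$ behaves like the raising operator of a two-level system. Exciting this system costs entropy about $k\log b=\log K$.
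\item Different blocks might share an excitation. This is exactly what happens in $\Phi_i\otimes\Phi_i$. We exclude it by giving the registers $B_i$ different sizes. If $j<i$, then $B_i$ is so much larger than $B_j$ that $A_i$ can also be built from levels that ignore $B_j$. A uniqueness lemma identifies the two versions of $A_i$, so $A_i$ nearly commutes with $U_j$. Only two registers are compared at a time, which is why linear growth of $n_i$ suffices.
\item The $N$ two-level systems are now nearly independent, and the equation $U_i\psi=\psi$ puts each in an equal superposition. We deduce exponential moment bounds for the level which match those of $k$ times a binomial variable. These control every R\'enyi entropy.
\end{enumerate}

\subsection{Entropy and levels}
The following lemma converts the last step into an entropy bound. A quotient such as $\Lambda(s)/s$ is read as $\Lambda'(0)$ at $s=0$.

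\begin{lem}\label{lem:entropy}
Let $\sigma$ be a density matrix and $\Pi_0\le\cdots\le\Pi_T$ projections. Suppose the range of $\Pi_t$ contains all eigenvectors of $\sigma$ with eigenvalue at least $b^{-t}$. Put
\begin{align}\label{eqn:Lambda}
L:=\sum_{t=0}^T(I-\Pi_t),\qquad\Lambda(s):=\log\Tr(\sigma e^{sL/k}).
\end{align}
Then for $s\le\log K$ and $p=1-s/\log K$,
\begin{align}
H_p(\sigma)\ge\Big(\frac{\Lambda(s)}s-\frac1k\Big)\log K.
\end{align}
\end{lem}
\begin{proof}
Pick an eigenvalue $\lambda$ of $\sigma$ with probability $\lambda$. For $0\le t\le T$, the probability that $L>t$ in the state $\sigma$ is $\Tr\sigma(I-\Pi_t)\le\mathbb P(\lambda<b^{-t})$. For integers $t>T$ it is zero. Hence $L$ is stochastically dominated by $1-\log_b\lambda$. The functional $Z\mapsto\frac1{1-p}\log\mathbb E\,b^{(1-p)Z}$, read as $(\log b)\,\mathbb EZ$ at $p=1$, is monotone for stochastic domination. Its value at $L$ is $(\log K)\Lambda(s)/s$, and its value at $1-\log_b\lambda$ is $\log b+H_p(\sigma)$.
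\end{proof}

With the same relation between $p$ and $s$, a direct computation gives
\begin{align}\label{eqn:hp}
h_p=\log2+\frac{f(s)}s\log K,\qquad f(s):=\log\frac{1+e^s}2.
\end{align}
Our task is thus to compare $\Lambda$ with $Nf$.

\section{Explicit construction}\label{sec:construct}

In addition to \eqref{eqn:param}, we use the notation
\begin{align}
m:=kN,\qquad T:=2k^5N,\qquad d_i:=\dim B_i=b^{2Ti},\qquad n:=\sum_in_i,\qquad\tau:=m^{-60}.
\end{align}
The following inequalities are checked in Section~\ref{subsec:parameters}:
\begin{align}\label{eqn:sizes}
n\le m^6,\qquad4TN\le m^6,\qquad T\ge6k+6,\qquad6(\log_2K)^{3/2}\sqrt{\log(2\cdot4^n)}\le m^5.
\end{align}

\subsection{Unitary construction}\label{subsec:unitary}
Let $\pX,\pY,\pZ$ be the Pauli matrices. On $K$ qubits, take the Jordan--Wigner Clifford family
\begin{align}\label{eqn:JW}
\Gamma_r:=\pZ^{\otimes(r-1)}\otimes\pX\otimes I^{\otimes(K-r)},\qquad r=1,\ldots,K.
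\end{align}
The number $q:=\sqrt K$ is a power of $2$. Identify the indices $r$ with the pairs $(x,y)\in\F_q^2$, in any order, and let $\tr:\F_q\to\F_2$ be the field trace. Set
\begin{align}
v_i(x,y):=\big(\tr(y),\tr(xy),\ldots,\tr(x^{2n_i-1}y)\big)\in\F_2^{2n_i}.
\end{align}
The Pauli string $P_{i,r}$ on $n_i$ qubits is obtained by reading $v_i(x,y)$ two bits at a time, with $00,10,01,11$ standing for $I,\pX,\pZ,\pY$. The vectors $v_i(x,y)$ form the small-bias set of Alon, Goldreich, H\aa stad and Peralta \cite{AGHP92}. The use of such sets of Pauli strings for randomizing states is due to Ambainis and Smith \cite{AS04}.

The matrices $P_{i,r}\otimes P_{i,r}$ are real, symmetric and mutually commuting. So the $K$ Pauli strings in the sum \eqref{eqn:phi} form a real Clifford family, and
\begin{align}\label{eqn:reflection}
U_i=U_i^*=U_i^{\mathsf T},\qquad U_i^2=I.
\end{align}

In the rest of this section, the $\Gamma_r$ in $U_i$ may be replaced by any Clifford family on any space $F_i$. The $U_i$ remain commuting hermitian unitaries on $B\otimes E$, where $B:=\bigotimes_iB_i$ and $E:=\bigotimes_i(C_i\otimes F_i)$. For an operator $X$ on a tensor product that has $B_i$ as a factor, let
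\begin{align}
\cE_i(X):=\frac1K\sum_rP_{i,r}XP_{i,r},
\end{align}
with the strings acting on $B_i$.

\begin{lem}[expansion]\label{lem:expand}
If $0\le X\le I$ and $\rank X\le d_i/K$, then $\|\cE_i(X)\|_\hs^2\le m^{13}K^{-1}\rank X$.
\end{lem}
\begin{proof}
Each Pauli string $S\ne I$ on $B_i$ is an eigenvector of $\cE_i$. The sign in $P_{i,r}SP_{i,r}=\pm S$ is given by a nonzero linear functional of $v_i(x,y)$. It therefore equals $(-1)^{\tr(yw(x))}$ for a nonzero polynomial $w$ of degree less than $2n_i$. Averaging over $y$ and then $x$ shows that the eigenvalue is the fraction of $x\in\F_q$ with $w(x)=0$, which lies in $[0,2n_i/q]$.

Let $R=\rank X$. The component of $X$ along the identity of $B_i$ is $d_i^{-1}I\otimes\Tr_{B_i}X$. Its squared Hilbert--Schmidt norm is at most $R^2/d_i\le R/K$. The orthogonal component has squared norm at most $R$. Thus $\|\cE_i(X)\|_\hs^2\le(1+4n_i^2)R/K\le m^{13}R/K$.
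\end{proof}

\begin{lem}[block bound]\label{lem:block}
For all operators $a,c$ on $B$,
\begin{align}
\|aU_ic\|\le m^5\max\big\{\|a\,\cE_i(cc^*)\,a^*\|,\ \|c^*\cE_i(a^*a)\,c\|\big\}^{1/2}.
\end{align}
In particular, $\|aU_ic\|\le m^{-25}$ if both norms in the maximum are at most $\tau$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:khintchine} to $M_r=K^{-1/2}aP_{i,r}c\otimes P_{i,r}$ on $B\otimes C_i$, a space of dimension at most $4^n$, and use \eqref{eqn:sizes}.
\end{proof}

\subsection{Level construction}\label{subsec:levels}
The levels serve only in the analysis, and will depend on the input state. We want the Pauli strings to raise the level by at most $k+1$, and to rarely connect levels that are less than $k-1$ apart.

\begin{lem}[levels]\label{lem:levels}
Let $\cH$ be the tensor product of some of the registers $B_l$, and let $\mathcal I$ be a set of indices of its factors. Let $t_*\ge0$ be an integer with $3b^{t_*}\le d_i/K$ for all $i\in\mathcal I$. Suppose $W_0\subseteq\cdots\subseteq W_{t_*}\subseteq\cH$ are subspaces with $\dim W_t\le b^t$. Then there are increasing subspaces $V_t\subseteq\cH$, $t\le t_*$, with $V_t=0$ for $t<0$ and $V_t\supseteq W_t$ for $t\ge0$, whose projections $\Pi_t$ satisfy the following for all $t\le t_*$, $i\in\mathcal I$ and $r$:
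\begin{enumerate}[(a)]
\item $\rank\Pi_t\le2b^t$;
\item $P_{i,r}V_{t-k-1}\subseteq V_t$;
\item $\|(I-\Pi_{t-k+1})\,\cE_i(\Pi_t)\,(I-\Pi_{t-k+1})\|\le\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Start from $V_t=W_t$, with $V_t=0$ for $t<0$. To \emph{insert} a vector at level $s$ means to adjoin it to every $V_t$ with $s\le t\le t_*$. Repeat the following two moves for as long as one of them is possible.
\begin{itemize}
\item If some $v\in P_{i,r}V_{s-k-1}$ lies outside $V_s$, where $s\le t_*$, insert it at level $s$.
\item If some unit vector $v\perp V_s$ has $\langle v,\cE_i(\Pi_{s+k-1})v\rangle>\tau$, where $s+k-1\le t_*$, insert it at level $s$.
\end{itemize}
We claim that $\gamma:=\max_tb^{-t}\dim V_t$ is at most $2$ after every move. Suppose this held before the latest move. Then $\gamma$ is finite, and all dimensions are at most $3b^{t_*}$, so Lemma~\ref{lem:expand} applies to the current projections.

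The vectors inserted so far at level $s$ by the first move are linearly independent. They lie in the current space $\sum_{i,r}P_{i,r}V_{s-k-1}$, so their number is at most $NK\gamma b^{s-k-1}=\gamma b^sN/b$.

The vectors inserted at level $s$ by the second move, for a given $i$, are orthonormal. They still satisfy $\langle v,\cE_i(\Pi_{s+k-1})v\rangle>\tau$, since projections only increase. Their number is therefore at most
\begin{align*}
\tau^{-2}\|\cE_i(\Pi_{s+k-1})\|_\hs^2\le m^{133}K^{-1}\gamma b^{s+k-1}=\gamma b^sm^{133}/b.
\end{align*}
Since $N(1+m^{133})/b\le1/4$, at most $\gamma b^s/4$ vectors have been inserted at level $s$. Summing over $s\le t$ gives $\dim V_t\le b^t(1+\gamma/2)$. Hence $\gamma\le2$, as claimed.

In particular, $V_t$ stays zero for $t<0$. Each move increases a dimension, so the process stops. At that point (b) and (c) hold.
\end{proof}

Fix such a system of levels, and regard the $\Pi_t$ as operators on $B\otimes E$. Define
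\begin{align}
\Delta_t:=\Pi_t-\Pi_{t-1}\quad(t\le t_*),\qquad\Delta_{t_*+1}:=I-\Pi_{t_*},\qquad L:=\sum_tt\Delta_t,
\end{align}
with $\Delta_t=0$ for $t>t_*+1$. We say that $X=X'+O(\eta)$ \emph{up to level $t$} if $\|(X-X')\Pi_t\|=O(\eta)$. The part of $X$ with \emph{shift} $u$ is $X^{[u]}:=\sum_t\Delta_{t+u}X\Delta_t$. Its norm is the largest norm of its blocks, so
\begin{align}\label{eqn:shift}
\|X^{[u]}\Pi_t\|\le\|X\Pi_t\|,\qquad[L,X^{[u]}]=uX^{[u]}.
\end{align}
By (b) and hermiticity, $U_i^{[u]}=0$ for $|u|>k+1$ and $i\in\mathcal I$. The \emph{raising part} of $U_i$ is
\begin{align}\label{eqn:A}
A_i:=\sum_{t=0}^{t_*}\Delta_tU_i\Pi_{t-k+1}=\Pi_{t_*}\big(U_i^{[k-1]}+U_i^{[k]}+U_i^{[k+1]}\big).
\end{align}
It satisfies $\|A_i\|\le3$ and $A_i=\Pi_{t_*}A_i\Pi_{t_*}$.

\begin{lem}[one block]\label{lem:one}
Let $i\in\mathcal I$.
\begin{enumerate}[(i)]
\item For $|u|\le k-2$, we have $\|\Pi_{t_*}U_i^{[u]}\Pi_{t_*}\|\le m^{-25}$. Consequently $\Pi_{t_*}U_i\Pi_{t_*}=A_i+A_i^*+O(m^{-24})$, and $U_i=A_i+A_i^*+O(m^{-24})$ up to level $t_*-k-1$.
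\item The operators $A_i^2$, $(A_i^*)^2$ and $A_iA_i^*+A_i^*A_i-I$ are $O(m^{-24})$ up to level $t_*-2k-2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $t-k+2\le s\le t\le t_*$. Both $\Delta_s$ and $\Delta_t$ lie below $\Pi_t$ and are orthogonal to $\Pi_{t-k+1}$. By (c), both $\Delta_t\cE_i(\Delta_s)\Delta_t$ and $\Delta_s\cE_i(\Delta_t)\Delta_s$ have norm at most $\tau$. Lemma~\ref{lem:block} gives $\|\Delta_tU_i\Delta_s\|\le m^{-25}$. Taking adjoints covers the negative shifts. There are fewer than $2k$ shifts to sum, and (i) follows.

Up to level $t_*-2k-2$, we have
\begin{align*}
I=U_i^2=(\Pi_{t_*}U_i\Pi_{t_*})^2=A_i^2+(A_i^*)^2+(A_iA_i^*+A_i^*A_i)+O(m^{-24}).
\end{align*}
The three terms on the right have shifts within $2$ of $2k$, $-2k$ and $0$, respectively. These are disjoint sets of five shifts each, so \eqref{eqn:shift} gives (ii).
\end{proof}

\subsection{Independence of the blocks}
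We first show that the raising part hardly depends on the choice of levels. The next lemma will be applied to the difference of two raising parts. Each summand in \eqref{eqn:A} satisfies its hypothesis \eqref{eqn:ascending}, because (c) gives $\|\Delta_t\cE_i(\Pi_{t-k+1})\Delta_t\|\le\|\Delta_t\cE_i(\Pi_t)\Delta_t\|\le\tau$.

\begin{lem}[uniqueness]\label{lem:unique}
Let $R=\sum_{\alpha=1}^\ell a_\alpha U_ic_\alpha$, where $\ell\le m^6$ and $a_\alpha,c_\alpha$ are contractions on $B$ with
\begin{align}\label{eqn:ascending}
\|a_\alpha\cE_i(c_\alpha c_\alpha^*)a_\alpha^*\|\le\tau.
\end{align}
Let $Q$ be a projection on $B$ of rank at most $d_i/K$. If $\|Q(R+R^*)Q\|=O(m^{-24})$, then $\|QRQ\|=O(m^{-7})$.
\end{lem}
\begin{proof}
Put $\cM(X):=\sum_\alpha c_\alpha^*\cE_i(a_\alpha^*Xa_\alpha)c_\alpha$. Let $Q_0:=Q$, and let $Q_{u+1}\le Q_u$ be the spectral projection of $Q_u\cM(Q_u)Q_u$ for the eigenvalues above $\tau$. By Lemma~\ref{lem:expand},
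\begin{align*}
\rank Q_{u+1}\le\tau^{-2}\|\cM(Q_u)\|_\hs^2\le\tau^{-2}\ell^2m^{13}K^{-1}\rank Q_u\le\tfrac12\rank Q_u.
\end{align*}
So $Q$ is the sum of at most $n_i\le m^6$ nonzero projections $G_u:=Q_u-Q_{u+1}$, and $\|G_u\cM(Q_u)G_u\|\le\tau$.

Apply Lemma~\ref{lem:block} with $a=Q_ua_\alpha$ and $c=c_\alpha G_u$. The first norm in the maximum is at most $\tau$ by \eqref{eqn:ascending}. The second is at most $\|G_u\cM(Q_u)G_u\|\le\tau$. Summing over $\alpha$ gives $\|Q_uRG_u\|\le m^{-19}$, and hence $\|G_vRG_u\|\le m^{-19}$ for $v\ge u$. For $v<u$,
\begin{align*}
G_vRG_u=G_v(R+R^*)G_u-(G_uRG_v)^*=O(m^{-19}).
\end{align*}
There are at most $m^{12}$ pairs $(u,v)$ to sum.
\end{proof}

From now on, the levels are those of Lemma~\ref{lem:levels} with $\cH=B$, $\mathcal I=\{1,\ldots,N\}$ and $t_*=T$. This is allowed because $3b^T\le b^{2T-k}=d_1/K$. Put $T_0:=T-3k-3\ge T/2$.

\begin{lem}[two blocks]\label{lem:two}
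For $i\ne j$, the commutator of either of $A_i,A_i^*$ with either of $A_j,A_j^*$ is $O(m^{-3})$ up to level $T_0$.
\end{lem}
\begin{proof}
By symmetry, assume $j<i$. Let $\cH':=\bigotimes_{l\ne j}B_l$, and let $W\subseteq\cH'$ be the smallest subspace with $V_T\subseteq W\otimes B_j$. Then
\begin{align*}
\dim W\le2b^Td_j\le b^{t_1},\qquad t_1:=2Tj+T+1.
\end{align*}
Apply Lemma~\ref{lem:levels} on $\cH'$, with index set $\{i\}$ and top level $t_*':=t_1+2k+2$. As initial subspaces, take $0$ below level $t_1$ and $W$ from level $t_1$ on. The size hypothesis holds because $t_*'+k+1=2Tj+T+3k+4\le2Ti$. Call the resulting projections $\Pi_t'$, and call the resulting raising part $A_i'$. Then $\Pi_T\le\Pi'_{t_1}$. Moreover, $A_i'$ acts trivially on $B_j\otimes C_j\otimes F_j$, so it commutes with $U_j$.

By Lemma~\ref{lem:one}(i) for the two systems of levels, $R:=A_i-A_i'$ satisfies $\Pi_T(R+R^*)\Pi_T=O(m^{-24})$. It is a sum of $T+t_*'+2\le4TN\le m^6$ terms obeying \eqref{eqn:ascending}. Lemma~\ref{lem:unique} yields
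\begin{align}\label{eqn:compress}
\Pi_TA_i'\Pi_T=A_i+O(m^{-7}).
\end{align}

Next we remove the left projection. Let $Y:=A_i-A_i^*$ and $Y':=A_i'-(A_i')^*$, and let $\xi$ be a unit vector in the range of $\Pi_{T-2k-2}$. By Lemma~\ref{lem:one}(ii), both $\|Y\xi\|^2$ and $\|Y'\xi\|^2$ equal $1+O(m^{-24})$. By \eqref{eqn:compress}, $\Pi_TY'\xi=Y\xi+O(m^{-7})$. It follows that $\|(I-\Pi_T)Y'\xi\|^2=O(m^{-7})$. Thus $Y=Y'+O(m^{-3})$ up to level $T-2k-2$.

Up to this level, then, $A_i-A_i^*$ and $A_i+A_i^*$ agree within $O(m^{-3})$ with $Y'$ and $U_i$, both of which commute with $U_j$. Since $U_j$ raises the level by at most $k+1$, the commutators $[A_i,U_j]$ and $[A_i^*,U_j]$ are $O(m^{-3})$ up to level $T_0$. By Lemma~\ref{lem:one}(i), we may replace $U_j$ by $A_j+A_j^*$ in both. Finally, $[A_i,A_j]$ has shifts within $2$ of $2k$, while $[A_i,A_j^*]$ has shifts within $2$ of $0$. So \eqref{eqn:shift} bounds them separately. The same applies to $[A_i^*,A_j]$ and $[A_i^*,A_j^*]$.
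\end{proof}

We can now show that each excited block contributes about $k$ to the level.

\begin{lem}[counting excitations]\label{lem:count}
For every $\varphi\in V_{T_0}\otimes E$,
\begin{align}
\langle\varphi,L\varphi\rangle\ge(k-\sqrt k)\sum_{i=1}^N\|A_i^*\varphi\|^2-9N\|\varphi\|^2.
\end{align}
\end{lem}
\begin{proof}
Let $\kappa:=k-\sqrt k$, $\cN:=\sum_jA_jA_j^*$ and $H:=L-\kappa\cN$. Let $e$ be the least eigenvalue of the compression of $H$ to $V_{T_0}\otimes E$, with unit eigenvector $\zeta$. We must show that $e\ge-9N$.

The vectors $\zeta_i:=A_i^*\zeta$ also lie in $V_{T_0}\otimes E$. By \eqref{eqn:shift} and \eqref{eqn:A}, $\|[L,A_i^*]+kA_i^*\|\le2$. Lemma~\ref{lem:one}(ii) gives $[A_iA_i^*,A_i^*]\zeta=-\zeta_i+O(m^{-24})$. For $j\ne i$, Lemma~\ref{lem:two} gives
\begin{align*}
[A_jA_j^*,A_i^*]\zeta=A_j[A_j^*,A_i^*]\zeta+[A_j,A_i^*]\zeta_j=O(m^{-3}).
\end{align*}
Since $\kappa N\le m$, these estimates combine to
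\begin{align}\label{eqn:comm}
\big\|[H,A_i^*]\zeta+\sqrt k\,\zeta_i\big\|\le2+O(m^{-2})\le3.
\end{align}
The eigenvalue equation reads $(H-e)\zeta=-\kappa(I-\Pi_{T_0})\cN\zeta$. By minimality of $e$,
\begin{align*}
0\le\sum_i\langle\zeta_i,(H-e)\zeta_i\rangle
&=\sum_i\langle\zeta_i,[H,A_i^*]\zeta\rangle+\langle\cN\zeta,(H-e)\zeta\rangle\\
&\le-\sqrt k\sum_i\|\zeta_i\|^2+3\sum_i\|\zeta_i\|-\kappa\|(I-\Pi_{T_0})\cN\zeta\|^2.
\end{align*}
Dropping the last term and using Cauchy--Schwarz, we get $\sum_i\|\zeta_i\|^2\le9N/k$. As $L\ge0$, it follows that $e\ge-\kappa\sum_i\|\zeta_i\|^2\ge-9N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

We begin with the circuit, and then prove the two bounds in \eqref{eqn:main}. The way we implement a sum of anticommuting Pauli strings is standard; see for example \cite{ZTK20}.

\begin{lem}\label{lem:channel}
The map $\Phi$ is a channel. It is implemented exactly by $O(NK(K+n))$ one- and two-qubit gates, using $N$ ancilla qubits.
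\end{lem}
\begin{proof}
By \eqref{eqn:reflection}, $U_i$ is unitary. To implement $\Phi_i$, prepare an ancilla in the state $(|0\rangle+|1\rangle)/\sqrt2$, apply $U_i$ controlled on it, and discard everything except $B_i$.

Write $U_i=K^{-1/2}\sum_rS_r$, where the $S_r$ are anticommuting Pauli strings. Conjugation by $O_r:=\exp(\vartheta_rS_{r+1}S_r/2)$ sends $S_r$ to $\cos\vartheta_r\,S_r+\sin\vartheta_r\,S_{r+1}$, and fixes $S_l$ for $l<r$. With $\vartheta_r=\arccos\big((K-r+1)^{-1/2}\big)$ and $O=O_{K-1}\cdots O_1$, we obtain $U_i=OS_1O^*$. Each $O_r$ is a rotation about a Pauli string and takes $O(K+n_i)$ gates. Only $S_1$ needs to be controlled.
\end{proof}

\begin{prop}[large $\Hpmin(\Phi)$]\label{prop:1}
For every input state $\rho$ and every $p\in[0,\infty]$,
\begin{align}\label{eqn:lower}
H_p(\Phi(\rho))\ge(1-O(k^{-1/4}))Nh_p.
\end{align}
\end{prop}
\begin{proof}
Let $\xi$ purify $\rho$. Then $\sigma:=\Phi(\rho)$ is the marginal on $B$ of
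\begin{align*}
\psi:=2^{-N/2}\sum_{z\in\{0,1\}^N}U_1^{z_1}\cdots U_N^{z_N}\xi\otimes|z\rangle.
\end{align*}
This vector is fixed by $U_i\otimes\pX_i$, where $\pX_i$ flips $z_i$. Absorb the $i$th ancilla into $F_i$, and the purifying system into $F_1$. The operators $\Gamma_r\otimes\pX_i$ form a Clifford family, so Section~\ref{sec:construct} applies to $U_i\otimes\pX_i$. We rename this operator $U_i$, so that
\begin{align}\label{eqn:fixed}
U_i\psi=\psi,\qquad i=1,\ldots,N.
\end{align}
Build the levels from the spaces $W_t$ spanned by the eigenvectors of $\sigma$ with eigenvalue at least $b^{-t}$. These have $\dim W_t\le b^t$. The level operator $L$ is the one in \eqref{eqn:Lambda}, and we define $\Lambda$ as there. Put $s_0:=\frac14\log k$. We claim that
\begin{align}\label{eqn:derivative}
\Lambda'(s)\ge(1-O(k^{-1/4}))Nf'(s)\qquad\text{for all }s\ge-s_0.
\end{align}

First let $|s|\le s_0$. Let $\varphi$ be the unit vector proportional to $e^{sL/2k}\psi$, so that $\Lambda'(s)=\langle\varphi,L\varphi\rangle/k$. Let $\varphi_0:=\Pi_{T_0}\varphi$. If $\|\varphi-\varphi_0\|\ge k^{-2}$, then $\Lambda'(s)\ge k^{-5}T_0\ge N$, and \eqref{eqn:derivative} holds because $f'\le1$. So assume $\|\varphi-\varphi_0\|<k^{-2}$.

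By \eqref{eqn:fixed}, $\varphi$ is fixed by
\begin{align*}
e^{sL/2k}U_ie^{-sL/2k}=\sum_{|u|\le k+1}e^{su/2k}U_i^{[u]}.
\end{align*}
This operator has norm $O(k^{5/4})$, so it fixes $\varphi_0$ up to an error $O(k^{-3/4})$. By Lemma~\ref{lem:one}(i), the shifts $|u|\le k-2$ contribute $O(k^{5/4}m^{-25})$ on $\varphi_0$. For $u$ within $1$ of $\pm k$, we have $e^{su/2k}=e^{\pm s/2}+O(k^{-1/2})$. Therefore
\begin{align}\label{eqn:tilted}
\varphi_0=e^{s/2}A_i\varphi_0+e^{-s/2}A_i^*\varphi_0+O(k^{-1/2}).
\end{align}
Let $x:=\|A_i\varphi_0\|^2$ and $y:=\|A_i^*\varphi_0\|^2$. Lemma~\ref{lem:one}(ii) gives $x+y=1+O(k^{-4})$ and $\langle A_i\varphi_0,A_i^*\varphi_0\rangle=O(m^{-24})$. Take the inner product of \eqref{eqn:tilted} with $A_i\varphi_0$, and then with $A_i^*\varphi_0$. The two left sides are complex conjugates, so $e^{s/2}x=e^{-s/2}y+O(k^{-1/2})$. Solving for $y$,
\begin{align*}
\|A_i^*\varphi_0\|^2=\frac{e^s}{1+e^s}+O(k^{-1/2})=f'(s)+O(k^{-1/2}).
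\end{align*}
Lemma~\ref{lem:count} now gives
\begin{align*}
\Lambda'(s)\ge\frac1k\langle\varphi_0,L\varphi_0\rangle\ge N\big(f'(s)-O(k^{-1/2})\big).
\end{align*}
Since $f'(s)\ge\frac12k^{-1/4}$ for $s\ge-s_0$, this proves \eqref{eqn:derivative} for $|s|\le s_0$. For $s>s_0$, use $\Lambda'(s)\ge\Lambda'(s_0)$, which holds by convexity, together with $f'(s_0)\ge1-k^{-1/4}$ and $f'(s)\le1$.

Averaging \eqref{eqn:derivative} between $0$ and $s$ gives
\begin{align*}
\frac{\Lambda(s)}s\ge(1-O(k^{-1/4}))N\frac{f(s)}s,\qquad\text{and also}\qquad\frac{f(s)}s\ge\frac12k^{-1/4},
\end{align*}
for all $s\ge-s_0$. By the second inequality, the term $1/k$ in Lemma~\ref{lem:entropy} and the term $\log2\le k^{-1}\log K$ in \eqref{eqn:hp} are relative errors of order $k^{-3/4}$. This proves \eqref{eqn:lower} for $0\le p\le p_+:=1+s_0/\log K$.

For $p_+\le p\le\infty$, write $(1-1/p)H_p(\sigma)=-\log\|\sigma\|_p$, where $\|\cdot\|_p$ is the Schatten norm. This is nondecreasing in $p$. Since $\|\nu\|_{p_+}=\frac12(1+k^{-1/4})^{1/p_+}$, the bound at $p_+$ gives
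\begin{align*}
\Big(1-\frac1p\Big)H_p(\sigma)\ge(1-O(k^{-1/4}))N\big(-\log\|\nu\|_{p_+}\big)\ge(1-O(k^{-1/4}))N\log2.
\end{align*}
Finally, $(1-1/p)h_p=-\log\|\nu\|_p\le\log2$, so \eqref{eqn:lower} holds in this range too.
\end{proof}

\begin{prop}[small $\Hpmin(\Phi\otimes\Phi)$]\label{prop:2}
Let $\Omega$ be the standard Bell vector on two copies of the input of $\Phi$. Then for all $p\in[0,\infty]$,
\begin{align}
H_p\big((\Phi\otimes\Phi)(|\Omega\rangle\langle\Omega|)\big)\le Nh_p.
\end{align}
\end{prop}
\begin{proof}
The Bell vector and the channel both factor over $i$, so it suffices to treat one block. Write its Bell vector as $\Omega_i=\Omega_B\otimes\Omega_E$, where the factors belong to two copies of $B_i$ and of $C_i\otimes F_i$. By \eqref{eqn:reflection}, $(U_i\otimes U_i)\Omega_i=\Omega_i$ and
\begin{align*}
(I\otimes U_i)\Omega_i=(U_i\otimes I)\Omega_i=\frac1{\sqrt K}\sum_rP_{i,r}\Omega_B\otimes(P_{i,r}\otimes\Gamma_r)\Omega_E.
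\end{align*}
In the last sum, all operators act on the first copy. The vectors $(P_{i,r}\otimes\Gamma_r)\Omega_E$ are orthonormal, because $\Tr\Gamma_r\Gamma_s=0$ for $r\ne s$. Hence
\begin{align}
(\Phi_i\otimes\Phi_i)(|\Omega_i\rangle\langle\Omega_i|)=\frac12|\Omega_B\rangle\langle\Omega_B|+\frac1{2K}\sum_rP_{i,r}|\Omega_B\rangle\langle\Omega_B|P_{i,r}.
\end{align}
This is a mixture of pure states with weights $\nu$. Its nonzero eigenvalues are those of a Gram matrix with diagonal $\nu$, so they majorize $\nu$. Its R\'enyi-$p$ entropy is therefore at most $h_p$.
\end{proof}

\subsection{Parameter choices and completion of the proof of Theorem~\ref{thm:main}}\label{subsec:parameters}

It remains to check \eqref{eqn:sizes} and to count qubits. We have $m\ge k\ge k_0$ and $\log_2b\le2+180\log_2m$. Thus, for $k_0$ large,
\begin{align*}
n=2k^5N^2(N+1)\log_2b\le4m^5\log_2b\le m^6,\qquad4TN\le8m^5\le m^6,\qquad T\ge2k^5\ge6k+6.
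\end{align*}
Also $\log_2K=O(m\log m)$. The left side of the last inequality in \eqref{eqn:sizes} is then $O(m^{9/2}\log^{3/2}m)$, which is at most $m^5$.

Propositions~\ref{prop:1} and \ref{prop:2} give \eqref{eqn:main}, and $h_p\ge h_\infty=\log2$. The output has $n\le m^6$ qubits. Since $n\le K\le m^{181k}$, the input has $2n+NK\le m^{182k}$ qubits, and the circuit of Lemma~\ref{lem:channel} has $O(NK^2)=m^{O(k)}$ gates. Theorem~\ref{thm:main} follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Take the least $k\ge k_0$ with $Ck^{-1/4}\le\varepsilon/4$, and take $N=\lceil3g\rceil$. By \eqref{eqn:main}, the ratio $\Hpmin(\Phi\otimes\Phi)/\Hpmin(\Phi)$ is at most $(1-\varepsilon/4)^{-1}\le1+\varepsilon$. The gap is at least $(1-\varepsilon/2)N\log2\ge g$.

For any Pauli string $S$ on $n_i$ qubits, $S\otimes S\otimes I$ commutes with $U_i$. Conjugating the input of $\Phi_i$ by this operator therefore conjugates the output by $S$. So the orbit of an entropy-minimizing input of $\Phi^{\otimes l}$ consists of minimizers, and its average output is maximally mixed. This gives $\chi(\Phi^{\otimes l})=l\,n\log2-\Hmin(\Phi^{\otimes l})$ for $l=1,2$. The Holevo gap thus equals the entropy gap at $p=1$.
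\end{proof}

\appendix
\section{The Khintchine inequality for Clifford families}\label{sec:khintchine}

We prove Theorem~\ref{thm:khintchine} by amplification. Given a state in which $\sum_rM_r\otimes\Gamma_r$ is large, we reconstruct a second copy of the coefficient system from a small fraction of the fermionic modes. The two copies of $M_r$ anticommute. Adding them nearly doubles the expectation, but multiplies $\|\sum_rM_r^2\|^{1/2}$ by only $\sqrt2$. If the original norm were too large, repeating this step would contradict the trivial bound $\sqrt K$.

Producing copies of a system from a small conditional mutual information is an idea of Li and Winter \cite{LiW18}. Our use of the chain rule to find a good conditioning set follows work on quantum Darwinism \cite{BPH15}.

\subsection{Recovery maps}
We need the universal form of the Fawzi--Renner theorem \cite{FR15}.

\begin{thm}[Sutter, Fawzi and Renner \cite{SFR16}]\label{thm:recovery}
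For every state $\omega_{AJ}$ there is a channel $\cR$ from $J$ to $AJ$ such that every extension $\omega_{AJQ}$ satisfies
\begin{align}
\Big\|\sqrt{\omega_{AJQ}}\sqrt{(\cR\otimes\mathrm{id}_Q)(\omega_{JQ})}\Big\|_1\ge e^{-I(A:Q|J)/2},
\end{align}
where $I(A:Q|J)$ is the conditional mutual information of the extension.
\end{thm}

Write $\omega'$ for the recovered state. By Uhlmann's theorem, $\omega$ and $\omega'$ have purifications $u,u'$ with $\|u-u'\|^2\le2-2e^{-I(A:Q|J)/2}\le I(A:Q|J)$. So for any hermitian $X$,
\begin{align}\label{eqn:uhlmann}
|\omega(X)-\omega'(X)|\le\|u-u'\|\big(\|Xu\|+\|Xu'\|\big)\le\sqrt{I(A:Q|J)}\Big(\sqrt{\omega(X^2)}+\sqrt{\omega'(X^2)}\Big).
\end{align}
Here and below, $\omega(X)$ denotes the expectation of $X$ in the state $\omega$.

\subsection{Doubling the coefficient system}
In this subsection, $\Gamma_r$ is the family \eqref{eqn:JW}. Its $2^K$ ordered monomials are linearly independent, so it represents the Clifford algebra faithfully. Any other Clifford family, indexed by a subset of $\{1,\ldots,K\}$, is therefore the image of the corresponding $\Gamma_r$ under a $*$-homomorphism. Upper bounds on $\|\sum_rM_r\otimes\Gamma_r\|$ thus carry over to all Clifford families.

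Call a tuple $(M_r)_{r\le K}$ of hermitian $D\times D$ matrices \emph{admissible} if $\sum_rM_r^2\le I$ and some hermitian unitary $\theta$ anticommutes with every $M_r$. Let $\mu(D)$ be the supremum of $\|\sum_rM_r\otimes\Gamma_r\|$ over admissible tuples. By Cauchy--Schwarz, $\mu(D)\le\sqrt K$.

\begin{lem}[doubling]\label{lem:double}
For $D\ge2$ and $0<\eta\le1$,
\begin{align}
\mu(D^2)\ge\sqrt2\Big(1-\frac\eta2\Big)\mu(D)-2\sqrt{\frac{\log D}\eta}.
\end{align}
\end{lem}
\begin{proof}
Let $\Gamma_r'$ be defined as in \eqref{eqn:JW}, with $\pY$ in place of $\pX$. For $J\subseteq[K]:=\{1,\ldots,K\}$, the operators $\Gamma_r,\Gamma_r'$ with $r\in J$ generate a full matrix algebra $\fA_J$. It contains the parity operator $\Theta_J:=\prod_{r\in J}\pZ_r$. For $r\notin J$, the operators $X_r:=\Theta_J\Gamma_r$ and $X_r':=\Theta_J\Gamma_r'$ commute with $\fA_J$, and together they form a Clifford family. In particular, $\fA_{J\cup\{r\}}$ is the tensor product of $\fA_J$ with the qubit algebra generated by $X_r,X_r'$.

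Fix an admissible tuple, and let $\lambda$ be the norm of $H:=\sum_rM_r\otimes\Gamma_r$. The operator $H$ anticommutes with $\theta\otimes I$ and commutes with $\theta\otimes\Theta_{[K]}$. So there is a state $\omega$ with $\omega(H)=\lambda$ that is invariant under conjugation by $\theta\otimes\Theta_{[K]}$. Let $\mathrm I(J)\in[0,2\log D]$ be the mutual information in $\omega$ between $\C^D$ and $\fA_J$. Then
\begin{align*}
\mathrm I_r(J):=\mathrm I(J\cup\{r\})-\mathrm I(J)
\end{align*}
is the conditional mutual information between $\C^D$ and the qubit of $X_r,X_r'$, given $\fA_J$.

\emph{Step 1: recovery.} Fix $J$, and let $\cR$ be the channel of Theorem~\ref{thm:recovery} for the restriction of $\omega$ to $\C^D$ and $\fA_J$. It does not depend on $r$. Put $O_r:=\cR^*(M_r\otimes\Theta_J)\in\fA_J$. For $r\notin J$, the observable $M_r\otimes\Gamma_r=M_r\otimes\Theta_JX_r$ has expectation $\omega(O_rX_r)$ in the recovered state. Its square is $M_r^2$, and the marginal of the recovered state on $\C^D$ is the same for all $r$. Summing \eqref{eqn:uhlmann} over $r$, with Cauchy--Schwarz and $\sum_rM_r^2\le I$, gives
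\begin{align}\label{eqn:recovered}
\sum_{r\notin J}\omega(O_rX_r)\ge\sum_{r\notin J}\omega(M_r\otimes\Gamma_r)-2\Big(\sum_{r\notin J}\mathrm I_r(J)\Big)^{1/2}.
\end{align}
By the parity invariance of $\omega$, the left side is unchanged if $O_r$ is replaced by its odd part $\widetilde O_r:=\frac12(O_r-\Theta_JO_r\Theta_J)$.

\emph{Step 2: adding the two copies.} We claim that
\begin{align}\label{eqn:sum}
\Big\|\sum_{r\notin J}\big(M_r\otimes\Theta_J+I\otimes\widetilde O_r\big)X_r\Big\|\le\sqrt2\,\mu(D^2).
\end{align}
The map $x\mapsto\frac12(x+\theta x\theta)\otimes I+\frac12(x-\theta x\theta)\otimes\Theta_J$ on $D\times D$ matrices is a unital $*$-homomorphism. Composing it with $\cR^*$ gives a unital completely positive map into $\fA_J$ that sends $M_r$ to $O_r$. Identify $\fA_J$ with the operators on $\C^{2^{|J|}}$, and write this map in Stinespring form as $x\mapsto V^*(x\otimes I)V$. Add one qubit, and define the isometry
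\begin{align*}
\widetilde V:=\tfrac1{\sqrt2}\big(V\otimes|0\rangle+(\theta\otimes I)V\Theta_J\otimes|1\rangle\big).
\end{align*}
Direct multiplication gives
\begin{align*}
\widetilde V^*(M_r\otimes I\otimes I)\widetilde V=\widetilde O_r,\qquad\widetilde V^*(\theta\otimes I\otimes\pX)\widetilde V=\Theta_J.
\end{align*}
After diagonalizing $\pX$, we see that the coefficient tuple in \eqref{eqn:sum} is a compression of a direct sum of copies of the two tuples
\begin{align*}
M_r^\pm:=\pm M_r\otimes\theta+I\otimes M_r.
\end{align*}
The two summands anticommute, so $\sum_r(M_r^\pm)^2=\sum_r(M_r^2\otimes I+I\otimes M_r^2)\le2I$. Also, each $M_r^\pm$ anticommutes with $\theta\otimes\theta$. Hence $(M_r^\pm/\sqrt2)_{r\notin J}$, padded with zeros, is admissible in dimension $D^2$. Since the $X_r$ form a Clifford family in the commutant of $\fA_J$, this proves \eqref{eqn:sum}.

Evaluating the operator in \eqref{eqn:sum} in $\omega$ and using \eqref{eqn:recovered}, we obtain for every $J$
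\begin{align}\label{eqn:everyJ}
\sqrt2\,\mu(D^2)\ge2\sum_{r\notin J}\omega(M_r\otimes\Gamma_r)-2\Big(\sum_{r\notin J}\mathrm I_r(J)\Big)^{1/2}.
\end{align}

\emph{Step 3: averaging over $J$.} Let $h:=\lceil\eta K\rceil$. Choose $|J|$ uniformly in $\{0,\ldots,h-1\}$, and then choose $J$ uniformly among sets of that size. Every $r$ lies in $J$ with the same probability $(h-1)/2K\le\eta/2$. So the first sum in \eqref{eqn:everyJ} has mean at least $(1-\eta/2)\lambda$.

Along any ordering of $[K]$, the first $h$ increments of $\mathrm I$ add up to at most $2\log D$. Averaging over orderings gives
\begin{align*}
\mathbb E\sum_{r\notin J}\mathrm I_r(J)\le K\cdot\frac{2\log D}h\le\frac{2\log D}\eta.
\end{align*}
By concavity of the square root, \eqref{eqn:everyJ} yields $\sqrt2\,\mu(D^2)\ge2(1-\eta/2)\lambda-2\sqrt{2\log D/\eta}$. Taking the supremum over admissible tuples finishes the proof.
\end{proof}

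\subsection{Completion of the proof of Theorem~\ref{thm:khintchine}}
Let $\ell:=\lceil\log_2K\rceil$ and $\eta:=1/\ell$. For $D\ge2$, put $x_j:=\mu(D^{2^j})/\sqrt{2^j\log D}$. Lemma~\ref{lem:double} says that
\begin{align*}
x_{j+1}\ge\Big(1-\frac1{2\ell}\Big)x_j-\sqrt{2\ell}.
\end{align*}
Iterating $\ell$ times gives $x_\ell\ge\frac12x_0-\sqrt2\,\ell^{3/2}$. On the other hand, $\mu\le\sqrt K$ gives $x_\ell\le(\log2)^{-1/2}$. Hence $x_0\le6\ell^{3/2}$, that is,
\begin{align}
\mu(D)\le6\lceil\log_2K\rceil^{3/2}\sqrt{\log D}.
\end{align}
For arbitrary $D\times D$ matrices $M_r$, apply this bound in dimension $2D$ to a multiple of the tuple
\begin{align*}
\widehat M_r:=\begin{pmatrix}0&M_r\\M_r^*&0\end{pmatrix},\qquad\text{with }\theta=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\end{align*}
We have $\sum_r\widehat M_r^2=\sum_rM_rM_r^*\oplus\sum_rM_r^*M_r$ and $\|\sum_r\widehat M_r\otimes\Gamma_r\|=\|\sum_rM_r\otimes\Gamma_r\|$, so \eqref{eqn:khintchine} follows. \qed

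\end{document}
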